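\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent {\sc #1:}}{\hfill $\Box$ \vspace{2 ex}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\begin{center}
{\large Semisimple orbits and card shuffling: one bijection for all Weyl groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent AMS Subject Classifications: 20G40, 20F55

\begin{abstract}
A semisimple adjoint orbit of a split finite group of Lie type determines a
conjugacy class of the Weyl group $W$. Fulman asked whether, in very good
characteristic, the class of a uniformly random orbit has the same law as the
class of an element drawn from the shuffling measure $H_{W,q}$. He proved this
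for types $A$ and $B$, and for the identity class in every type, by three
separate arguments. We give one short argument that covers every type and
every class. A normal basis turns points of a Cartan subalgebra into words,
Frobenius becomes a rotation, and a lexicographic comparison produces the
descent condition.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem of Fulman \cite{F} relating
semisimple orbits of finite Lie algebras to card shuffling. The shuffling
measures $H_{W,x}$ were defined in \cite{F} for all finite Coxeter groups, and
they extend the riffle shuffles of Bayer and Diaconis \cite{BD} and their type
$B$ analogs \cite{BB}. Problem 1 of \cite{F} asks when $H_{W,q}$ and the
uniform measure on semisimple orbits induce the same measure on the conjugacy
classes of $W$, the characteristic being very good. We show that they always
do.

Three cases are settled in \cite{F}. Type $A$ is reduced to a theorem of
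Diaconis, McGrath, and Pitman \cite{DMP}, which rests on the necklace bijection
of Gessel and Reutenauer \cite{GR}. Type $B$ uses Reiner's bijection for signed
ornaments \cite{R}, a dictionary between ornaments and even polynomials, and a
closed formula for $H_{B_n,x}$. The identity class is handled by comparing a
count of split orbits \cite{L} with identities of Sommers \cite{So} for the
affine Weyl group. None of these results is used below.

The closest later work is cohomological. Extending a type $A$ theorem of Hyde
\cite{Hy}, Petersen and Tosteson \cite{PT} applied the Grothendieck--Lefschetz
formula to a nonseparated space. They expressed the distribution on the orbit
side, for any Weyl group, through the cohomology of a subspace arrangement
complement. Brauner \cite{Br} identified that cohomology with representations
generated by idempotents of the descent algebra. It appears that the identity
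in all types could also be assembled from these two papers, although we have
not seen this done. The proof here needs only M\"obius inversion, the normal
basis theorem, and standard facts about root systems and centralizers.

Section \ref{definition} fixes notation, and Section \ref{semisimple} contains
the whole proof. Two of its ideas are borrowed. Comparing rotations of a word
lexicographically is the idea behind \cite{GR} and \cite{R}, and normal bases
are used in \cite{F} to pass from polynomials to necklaces. What we add is to
take the letters of the word to be points of the Cartan subalgebra, and to let
the roots do the comparing. Cycles, necklaces, and the classification of root
systems then drop out. Section \ref{refine}, which is not needed for the
proof, applies the bijection to the question in \cite{F} of attaching an
element of $W$ to each orbit.

\section{Notation and the Measures $H_{W,x}$} \label{definition}

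Let $W$ be a finite reflection group of rank $r$ acting on a real vector space
$V$ of dimension $r$. Write $R \supset R^+ \supseteq \Pi$ for its roots,
positive roots, and simple roots. We regard roots as linear forms on $V$, so
that $(w\alpha)(v)=\alpha(w^{-1}v)$. For a point or subspace $z$, let $R(z)$ be
the set of roots vanishing on $z$, and put $R^+(z)=R(z)\cap R^+$. The descent
set of $w$ is $\Des(w)=\{\alpha\in\Pi : w\alpha\notin R^+\}$.

For $K\subseteq\Pi$, let $R_K$ be the set of roots in the span of $K$, let
$W_K$ be the group generated by their reflections, and let $\Fix(W_K)$ be its
fixed space. Let $\lambda(K)$ be the set of subsets of $\Pi$ which are
$W$-conjugate to $K$. Let $L$ be the set of intersections of root hyperplanes,
including $V$, ordered by reverse inclusion, with M\"obius function $\mu$. For
$X\in L$ put
\[ \chi(L^X,x)=\sum_{Y\in L,\ Y\subseteq X}\mu(X,Y)\,x^{\dim Y}. \]

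\noindent {\bf Definition} (\cite{F}){\bf :} For $x\neq 0$ and $w\in W$,
\[ H_{W,x}(w)=\frac{1}{x^r}\sum_{K\subseteq\Pi-\Des(w)}h_K(x),
\qquad\mbox{where}\quad
h_K(x)=\frac{|W_K|\;\chi(L^{\Fix(W_K)},x)}{|N_W(W_K)|\,|\lambda(K)|}. \]

We use the following textbook facts (see Chapter 1 of \cite{Hu}).

\begin{itemize}
\item Call $v\in V$ {\it dominant} if $\alpha(v)\geq 0$ for all
$\alpha\in R^+$. Each $W$-orbit in $V$ has exactly one dominant point. The
stabilizer of any $v$ is generated by the reflections in the roots of $R(v)$.
Each $X\in L$ is $W$-conjugate to some $\Fix(W_K)$.

\item A finite reflection group acts simply transitively on the positive
systems of its root system. In particular $J\in\lambda(K)$ if and only if $R_J$
is $W$-conjugate to $R_K$. The stabilizer of $R_K$ in $W$ is $N_W(W_K)$.

\item The condition $K\subseteq\Pi-\Des(w)$ is equivalent to
$w(R_K\cap R^+)\subseteq R^+$. It holds for exactly one element of each left
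coset of $W_K$.
\end{itemize}

\section{Semisimple Orbits as Words} \label{semisimple}

Let $G$ be a connected, simply connected semisimple group of rank $r$, defined
and split over $\mathbb{F}_q$. Let $\lieg$ be its Lie algebra, and let $F$
denote the Frobenius map on both $G$ and $\lieg$. Assume that the
characteristic $p$ is {\it very good}. This means that $p$ divides neither a
non-zero coefficient of a root in the basis $\Pi$, nor the index of connection,
which is the determinant of the Cartan matrix.

Fix a split maximal torus $T$, with Lie algebra $\lt$ and Weyl group $W$.
Through their differentials the roots are also linear forms on $\lt$, so $R(y)$
and $R^+(y)$ make sense for $y\in\lt$. On $\lt$ the map $F$ commutes with $W$,
and $\alpha(Fy)=\alpha(y)^q$. We need three standard facts.

\begin{enumerate}
\item[(S1)] Intersection with $\lt$ is a bijection from the semisimple
$G$-orbits in $\lieg$ to the $W$-orbits in $\lt$ (\cite{J}, Section 7).

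\item[(S2)] For $y\in\lt$, the centralizer $C_G(y)$ is a connected reductive
group with root system $R(y)$. The stabilizer $W_y$ is generated by the
reflections in the roots of $R(y)$ (\cite{St}, 3.7 and 3.14).

\item[(S3)] For $y\in\lt$, the set $R(y)$ is $W$-conjugate to $R_K$ for some
$K\subseteq\Pi$. (As $p$ is good, $\mathbb{Z}R/\mathbb{Z}R(y)$ has no
$p$-torsion by \cite{SS}, I.4.3. So $R(y)$ contains every root in its span, and
\cite{Bo}, VI.1.7, Proposition 24 applies.)
\end{enumerate}

The map $\Phi$ of \cite{L} and \cite{F} is defined as follows. Let $c$ be an
$F$-rational (that is, $F$-stable) semisimple orbit, and take $x\in c$ with
$F(x)=x$. Take a maximally split torus of $C_G(x)$, meaning an $F$-stable
maximal torus lying in an $F$-stable Borel subgroup of $C_G(x)$. Write this
torus as $gTg^{-1}$. Then $g^{-1}F(g)$ normalizes $T$, and $\Phi(c)$ is the
conjugacy class of its image in $W$. This class does not depend on the choices,
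by (S2) and \cite{C}, Proposition 3.3.3.

\begin{theorem} \label{main}
Let $G$ be as above, of any type, and choose $c$ uniformly among the
$F$-rational semisimple orbits of $\lieg$. Then for every conjugacy class $C$
of $W$,
\[ \mathrm{Prob}(\Phi(c)=C)=\sum_{w\in C}H_{W,q}(w). \]
\end{theorem}

Theorem \ref{main} contains Theorems 2, 3, and 4 of \cite{F}. Its proof starts
with two routine lemmas, one for each side of the equation. The first reads
$\Phi$ off the Cartan subalgebra; compare the description by minimal coset
representatives in \cite{PT}.

\begin{lemma} \label{phi}
The orbit $c$ of $y\in\lt$ is $F$-rational if and only if $wF(y)=y$ for some
$w\in W$. In that case exactly one such $w$ satisfies $wR^+(y)\subseteq R^+$,
and $\Phi(c)$ is the class of this $w$.
\end{lemma}

\begin{proof}
The first assertion follows from (S1). The solutions of $wF(y)=y$ form a coset
$W_yw$, and each of them permutes $R(y)$ because $R(Fy)=R(y)$. By (S2), $W_y$
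is simply transitive on the positive systems of $R(y)$. So exactly one solution
$w$ preserves $R^+(y)$.

By Lang's theorem there is $g\in G$ such that $n=g^{-1}F(g)$ normalizes $T$ and
represents $w$. Then $x=g\cdot y$ satisfies $F(x)=gn\cdot F(y)=x$. Let
$B\supseteq T$ be the Borel subgroup of $C_G(y)$ with roots $R^+(y)$. Both $T$
and $B$ are stable under $F$ and normalized by $n$. Hence
$gTg^{-1}\subseteq gBg^{-1}$ are an $F$-stable maximal torus and Borel subgroup
of $C_G(x)$, and $\Phi(c)$ is the class of $w$.
\end{proof}

Let $A=\lt^F$, a vector space of dimension $r$ over $\mathbb{F}_q$. Its
elements will be called {\it letters}. The second lemma is the usual finite
field interpretation of a characteristic polynomial (see \cite{A}, \cite{L}).

\begin{lemma} \label{count}
For $K\subseteq\Pi$, the number of letters $t$ with $R(t)=R_K$ is
$\chi(L^{\Fix(W_K)},q)$.
\end{lemma}

\begin{proof}
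The Cartan matrix is invertible mod $p$, so the simple roots are linearly
independent on $A$. Thus for $X\in L$ there are $q^{\dim X}$ letters with
$R(t)\supseteq R(X)$: this is clear for $X=\Fix(W_J)$, and every $X$ is
conjugate to such a space. By (S3), each $R(t)$ equals $R(Y)$ for a unique
$Y\in L$. Therefore
\[ q^{\dim X}=\sum_{Y\in L,\ Y\subseteq X}|\{t\in A: R(t)=R(Y)\}|. \]
Now apply M\"obius inversion, noting that $R(\Fix(W_K))=R_K$.
\end{proof}

Next we pass to words. Let $m=|W|$, and let
$E=A\otimes\mathbb{F}_{q^m}$ be the set of points of $\lt$ fixed by $F^m$.
Choose a normal basis $\theta_0,\ldots,\theta_{m-1}$ of $\mathbb{F}_{q^m}$ over
$\mathbb{F}_q$, numbered so that $\theta_i^q=\theta_{i-1}$ with indices mod
$m$. Each $y\in E$ is uniquely $\sum_i\theta_it_i$ with $t_i\in A$, and we
identify $y$ with the {\it word} $(t_0,\ldots,t_{m-1})$. Then $W$ acts letter
by letter, and
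\[ F(t_0,t_1,\ldots,t_{m-1})=(t_1,\ldots,t_{m-1},t_0),
\qquad R(y)=\bigcap_i R(t_i). \]
Since $w^m=1$, every solution $y\in\lt$ of $wF(y)=y$ lies in $E$. In terms of
words the equation says $wt_{i+1}=t_i$ for all $i$. So its solutions are
exactly the words
\begin{equation} \label{word}
y(t,w)=(t,\,w^{-1}t,\,\ldots,\,w^{-(m-1)}t),\qquad t\in A.
\end{equation}

Call a letter $t$ {\it standard} if $R(t)=R_K$ for some $K\subseteq\Pi$, and
then write $K=K(t)$. By (S3) every $W$-orbit in $A$ contains a standard letter.
The following bijection is the heart of the matter.

\begin{theorem} \label{bijection}
Let $D$ consist of one standard letter from each $W$-orbit in $A$. Sending
$(t,w)$ to the orbit $c$ of $y(t,w)$ is a bijection from
\[ \{(t,w)\in D\times W : K(t)\subseteq\Pi-\Des(w)\} \]
to the set of $F$-rational semisimple orbits of $\lieg$. Under this bijection
$\Phi(c)$ is the class of $w$.
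\end{theorem}

\begin{proof}
We first single out one word in each $W$-orbit of $E$. For $t\in D$, let
$b(t)\in V$ be the point at which the roots in $K(t)$ take the value $0$ and
the other simple roots take the value $1$. The stabilizer $W_t=W_{K(t)}$ fixes
$b(t)$. So the rule $b(ut)=u\,b(t)$, for $u\in W$, extends $b$ to a
$W$-equivariant map $A\to V$ with $R(b(t))=R(t)$ for every letter $t$. For a
word $y=(t_0,\ldots,t_{m-1})$ put
\[ v(y)=b(t_0)+\epsilon\,b(t_1)+\cdots+\epsilon^{m-1}b(t_{m-1}). \]
There are finitely many words and roots, so we can fix $\epsilon>0$ so small
that $\alpha(v(y))$ always has the sign of the first non-zero term, if there is
one, of
\begin{equation} \label{sequence}
\alpha(b(t_0)),\ \alpha(b(t_1)),\ \ldots,\ \alpha(b(t_{m-1})).
\end{equation}
The map $v$ is $W$-equivariant and $R(v(y))=R(y)$, so by (S2) the points $y$
and $v(y)$ have the same stabilizer. Call $y$ dominant if $v(y)$ is. It follows
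that each $W$-orbit in $E$ has exactly one dominant word. In the same way, call
a letter $t$ dominant if $b(t)$ is. Each orbit in $A$ has exactly one dominant
letter, namely its representative in $D$.

Represent each $F$-rational orbit by its dominant word $y$, and attach to $y$
the element $w$ given by Lemma \ref{phi}. By (\ref{word}), the $F$-rational
orbits then correspond bijectively to the pairs $(t,w)\in A\times W$ for which
$y=y(t,w)$ satisfies
\begin{center}
(a) \quad $y$ is dominant and $wR^+(y)\subseteq R^+$,
\end{center}
and $\Phi$ is given by the class of $w$. The pairs in the statement of the
theorem are those for which
\begin{center}
(b) \quad $t$ is dominant and $wR^+(t)\subseteq R^+$.
\end{center}
It remains to see that (a) and (b) are equivalent. Note that for $y=y(t,w)$,
the sequence (\ref{sequence}) lists the values at $b(t)$ of the roots
$\alpha,w\alpha,\ldots,w^{m-1}\alpha$.

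Assume (b), and let $\alpha\in R^+$. In the list
$\alpha,w\alpha,w^2\alpha,\ldots$, a positive root which vanishes at $b(t)$ is
followed by a positive root. So the first root in the list which does not
vanish at $b(t)$, if there is one, is positive. Its value at $b(t)$ is positive
because $t$ is dominant. Hence $y$ is dominant. Since $R^+(y)\subseteq R^+(t)$,
we have (a).

Assume (a). For $\alpha\in R^+$ the first term of (\ref{sequence}) cannot be
negative, so $t$ is dominant. Now let $\alpha\in R^+(t)$. If $\alpha\in R(y)$,
then $w\alpha$ is positive by (a). Otherwise the sequence for $\alpha$ begins
with $0$, and its first non-zero term is positive. The sequence for $w\alpha$
is obtained by moving this initial $0$ to the end. So $(w\alpha)(v(y))>0$, and
$w\alpha$ is a positive root because $v(y)$ is dominant. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{bijection}, the number of $F$-rational semisimple orbits is
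$\sum_{t\in D}|W|/|W_t|=|A|=q^r$, and for every choice of $D$,
\begin{equation} \label{classcount}
|\{c:\Phi(c)=C\}|=\sum_{w\in C}\ \sum_{K\subseteq\Pi-\Des(w)}
|\{t\in D:K(t)=K\}|.
\end{equation}
Choose $D$ at random, by picking a standard letter uniformly from each orbit.
Let $t$ be a letter with $R(t)=R_K$. Its orbit contains letters $t'$ with
$R(t')=R_J$ exactly when $J\in\lambda(K)$, and there are $|N_W(W_K)|/|W_K|$ of
them for each such $J$. So $t$ is picked with probability
$|W_K|/(|N_W(W_K)|\,|\lambda(K)|)$. By Lemma \ref{count},
\begin{equation} \label{mean}
\mathbb{E}\,|\{t\in D:K(t)=K\}|=h_K(q).
\end{equation}
Take expectations in (\ref{classcount}) and divide by $q^r$.
\end{proof}

We remark that the product formula for the identity class in Theorem 1 of
\cite{F} also has a short derivation, valid for any finite reflection group.
Let $W_X$ be the pointwise stabilizer of $X\in L$, and let $m_1,\ldots,m_r$ be
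the exponents of $W$. The orbit of $\Fix(W_K)$ in $L$ has $|W|/|N_W(W_K)|$
members and arises from $|\lambda(K)|$ subsets of $\Pi$. Also $\Fix(w)\in L$
for all $w$, and $\sum_{X\subseteq Y}\chi(L^X,x)=x^{\dim Y}$. Hence
\[ x^r|W|\,H_{W,x}(id)=\sum_{X\in L}|W_X|\,\chi(L^X,x)
=\sum_{w\in W}x^{\dim\Fix(w)}=\prod_{i=1}^r(x+m_i). \]
The last equality is the theorem of Shephard and Todd \cite{ST}, which is put
to a similar use in \cite{F2}.

\section{Lifting $\Phi$ to the Weyl Group} \label{refine}

Section 4 of \cite{F} asks for a map from orbits to {\it elements} of $W$ which
lifts $\Phi$ and carries the uniform measure to $H_{W,q}$. Theorem
\ref{bijection} provides a lift $\Phi_D$ in every type: send the orbit of
$y(t,w)$ to $w$. It depends on $D$ and on the normal basis. By (\ref{mean}),
the measures induced by the maps $\Phi_D$ average to $H_{W,q}$. Theorem
\ref{lift} says when the averaging can be dispensed with.

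\begin{theorem} \label{lift}
The following are equivalent.
\begin{enumerate}
\item Some map from the $F$-rational semisimple orbits to $W$ carries the
uniform measure to $H_{W,q}$.
\item The number $h_K(q)$ is an integer for every $K\subseteq\Pi$.
\item For some $D$, the map $\Phi_D$ carries the uniform measure to $H_{W,q}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first condition makes each $q^rH_{W,q}(w)$ an integer. Every subset $J$ of
$\Pi$ is a descent set, namely that of the longest element of $W_J$. So the
second condition follows by inclusion-exclusion.

Assume the second condition. The number $h_K(q)$ depends only on $\lambda(K)$.
By (\ref{mean}), exactly $|\lambda(K)|\,h_K(q)$ orbits in $A$ contain a letter
with $R(t)=R_K$. Allot $h_K(q)$ of them to each $J\in\lambda(K)$, and represent
the orbits allotted to $J$ by letters with $K(t)=J$. Doing this for each class
$\lambda(K)$ gives a set $D$ with $|\{t\in D:K(t)=K\}|=h_K(q)$ for all $K$, and
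the third condition follows from Theorem \ref{bijection}. Finally, the third
condition implies the first.
\end{proof}

For example, take $G=SL_3$ and $q=2$. The letters are the diagonal matrices
$000$, $110$, $101$, and $011$. With $D=\{000,110\}$, the four pairs of Theorem
\ref{bijection} are $(000,id)$, $(110,id)$, $(110,s_2)$, and $(110,s_1s_2)$,
where $s_i$ is the reflection in $\alpha_i$. Their cycle types match the
factorizations of the four monic cubics over $\mathbb{F}_2$ with no $z^2$ term:
\[ z^3,\qquad z(z+1)^2,\qquad (z+1)(z^2+z+1),\qquad z^3+z+1. \]
The other choice $D=\{000,011\}$ interchanges $s_1$ and $s_2$. Here
$h_{\{\alpha_1\}}(2)=1/2$, so no single map induces $H_{S_3,2}$.

The same obstruction occurs in type $D_4$ with $q=5$. Identify $A$ with
$\mathbb{F}_5^4$, the roots being $\pm x_i\pm x_j$. Just two orbits have $R(t)$
of rank one, those of $(0,1,1,2)$ and $(0,1,2,2)$. All four simple roots are
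conjugate, so $h_K(5)=1/2$ when $|K|=1$. Thus a lift inducing $H_{W,q}$ exactly
need not exist, and the averaging in the proof of Theorem \ref{main} cannot
always be replaced by a good choice of $D$.

\end{document}
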